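\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The Ishida--Sasahira Non-Vanishing Theorem\\ and the Cube of the Hopf Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ishida and Sasahira states that certain connected sums of two or three almost complex 4-manifolds, with arbitrary first Betti numbers, have non-trivial stable cohomotopy Seiberg--Witten invariants. We give a short proof which needs no auxiliary invariant and no spin structure on the moduli space. The theorem is deduced from $\eta^3\neq0$ by computing one Pontryagin number. The proof also covers null-homotopies with zeros at fixed points of the circle action. As a by-product, we show that all the invariants of the connected sum of four 4-tori vanish.
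\end{abstract}

\tableofcontents

\section{Introduction and the main results}

\subsection{Bauer's non-vanishing theorem}

Let $X$ be a closed oriented 4-manifold with a spin$^c$ structure $\Gamma$. Building on Furuta's finite dimensional approximation of the monopole equations \cite{F}, Bauer and Furuta \cite{BF} refined the Seiberg--Witten invariant $SW_X(\Gamma)$ to an $S^1$-equivariant stable cohomotopy class $BF_X(\Gamma)$. Unlike $SW$, this class can survive a connected sum of manifolds with $b^+>0$.

The first examples of this came from Bauer's gluing theorem \cite{B}. Take two or three almost complex 4-manifolds with $b_1=0$, $b^+\equiv3\pmod 4$ and odd Seiberg--Witten invariant. Bauer showed that, once the circle action is forgotten, the invariant of each is the Hopf element $\eta\in\pi_1^s$. The invariant of the connected sum is then $\eta^2$ or $\eta^3$, and these are non-zero.

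When $b_1>0$ the domain of the map is a Thom space over a torus, and forgetting the action can destroy the invariant (see Proposition \ref{four}). After work of Xu \cite{Xu} on sums with $T^4$, Ishida and Sasahira \cite{IS} obtained a general result by a different method, which originates in \cite{S}. They put a spin structure on the moduli space, show that its spin cobordism class is an invariant, and identify the spin structure for a connected sum by means of a torus action. Finally they relate this class to $BF_X$. We know of no other proof of their theorem.

\subsection{The main results}

\begin{defn}[\cite{IS}]
Let $\cL$ be the determinant line bundle of $\Gamma$, and let $\{\mathfrak e_i\}$ be a basis of $H^1(X;\Z)$. Put
\[
\mathfrak S^{ij}(\Gamma)=\tfrac12\langle c_1(\cL)\cup\mathfrak e_i\cup\mathfrak e_j,[X]\rangle\in\Z .
\]
\end{defn}

Our purpose is to give a short proof of the following result.

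\begin{main}[Ishida--Sasahira \cite{IS}]\label{A}
Let $X_1,X_2,X_3$ be closed connected almost complex 4-manifolds with $b^+>1$, and let $\Gamma_m$ be the canonical spin$^c$ structure of $X_m$. Suppose that, for each $m$,
\begin{itemize}
\item $b^+(X_m)-b_1(X_m)\equiv3\pmod 4$,
\item $SW_{X_m}(\Gamma_m)$ is odd,
\item $\mathfrak S^{ij}(\Gamma_m)$ is even for all $i,j$.
\end{itemize}
Let $n=2$ or $3$ and $X=\#_{m=1}^nX_m$. Then $BF_X(\#_{m=1}^n\Gamma_m)\neq0$.
\end{main}

Replacing an almost complex structure $J$ by $-J$ preserves the hypotheses, so the theorem covers all the spin$^c$ structures $\#_m(\pm\Gamma_m)$.

The idea is to return to Bauer's argument. For $n=3$, the zero locus of the approximation is a framed 3-manifold representing $\eta^3$. A null-homotopy makes it the boundary of a spin 4-manifold, and the only obstruction to extending the framing over that manifold is a Pontryagin number. Our one new step, Lemma \ref{key}, says that this number is zero when the null-homotopy is equivariant. This contradicts $\eta^3\ne0$.

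This route also settles a point which is not addressed in \cite[\S2.4]{IS}. There the zero locus of a null-homotopy is divided by $S^1$ to produce a smooth cobordism, which requires it to avoid the fixed points. General position ensures this if $b^+(X)>b_1(X)+1$, but Theorem \ref{A} includes cases such as $\#^3T^4$ where that inequality fails. Lemma \ref{key} allows fixed zeros. Its proof compares an equivariant degree with the degree on the fixed set. That device is classical \cite[II.5]{tD} and is familiar in Seiberg--Witten theory from \cite{F,BF,BK}.

Section \ref{prelim} collects the standard facts we need, and Section \ref{proof} proves Theorem \ref{A}. Section \ref{final}, on which the proof does not depend, discusses sums of four manifolds.

\section{Finite dimensional approximation of the Seiberg--Witten map}\label{prelim}

\subsection{The invariant $BF_X$}

Write $G=S^1$, and write $A^+$ for the one point compactification of $A$. By a representation we mean a space $\C^a\oplus\R^b$ on which $G$ acts by scalar multiplication on $\C^a$ and trivially on $\R^b$.

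Let $\cT$ be the Picard torus of $X$, of dimension $b_1(X)$, and let $\Ind D\in K(\cT)$ be the index of the family of Dirac operators. The class $BF_X(\Gamma)$ is represented by a pointed $G$-map
\[
f:V^+\longrightarrow W^+ .
\]
Here $W=W_\C\oplus W_\R$ is a representation, and $\pi:V=V_\C\oplus V_\R\to\cT$ is a bundle of representations with $V_\R$ trivial. They satisfy
\[
[V_\C]-[W_\C]=\Ind D,\qquad \dim W_\R-\rank V_\R=b^+(X).
\]
The class is zero precisely when the suspension of $f$ by some representation is $G$-homotopic, through pointed maps, to the constant map $\infty$ \cite{BF}. Below, $\dim V$ denotes the dimension of the total space.

We use two results from gauge theory, both of which are also used in \cite{IS}.

\begin{thm}[{\cite[Theorem 1.1]{B}}]\label{glue}
The invariant of a connected sum is the smash product of the invariants of the summands, with $G$ acting diagonally.
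\end{thm}

\begin{thm}[{\cite{BF}; for arbitrary $b_1$, \cite[\S2]{BK}}]\label{count}
Suppose that $b^+(X)>1$ and $\dim V=\dim W+1$, so that the moduli space has expected dimension zero. Then $f$ can be chosen to be smooth near $f^{-1}(0)$ and transverse to $0$, with $f^{-1}(0)$ a finite union of free orbits. The number of orbits is congruent to $SW_X(\Gamma)$ modulo $2$.
\end{thm}

Suspension preserves all these properties. From homotopy theory we need the fact that $\eta^3\neq0$ in $\pi_3^s\cong\Z_{24}$ \cite{T}.

\subsection{The index bundle}

The following calculation is standard; compare \cite{LL,Bar}.

\begin{lem}\label{index}
Let $(X,\Gamma)$ be one of the pairs $(X_m,\Gamma_m)$ in Theorem \ref{A}. Then:
\begin{enumerate}
\item $d:=\rank_\C\Ind D$ is even, and $\dim V=\dim W+1$;
\item $c_1(V_\C)$ is divisible by $2$;
\item $\ch_k(V_\C)=0$ for $k\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
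Put $c=c_1(\cL)$ and $\Omega=\sum_i\mathfrak e_i\times\mathfrak f_i\in H^2(X\times\cT)$, where $\{\mathfrak f_i\}$ is the basis of $H^1(\cT;\Z)$ dual to $\{\mathfrak e_i\}$. The families index theorem \cite{AS} gives
\[
\ch(\Ind D)=\int_X e^{\Omega+c/2}\hat A(X).
\]
The component $\ch_k$ comes from $\Omega^{2k}$, which has degree $2k$ along $X$. This proves (3). Next,
\[
c_1(V_\C)=\frac14\int_X c\,\Omega^2=\pm\sum_{i<j}\mathfrak S^{ij}(\Gamma)\,\mathfrak f_i\mathfrak f_j ,
\]
which proves (2) because $H^2(\cT;\Z)$ is torsion free. Finally $c^2=2\chi+3\tau$, where $\chi$ and $\tau$ are the Euler characteristic and signature of $X$. Hence
\[
2d=(c^2-\tau)/4=1-b_1+b^+\equiv0\pmod4,
\]
and $\dim V-\dim W=b_1+2d-b^+=1$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proof}

\subsection{The zero locus}

For each $m$ choose $f_m:V_m^+\to W_m^+$ as in Theorem \ref{count}. Then $Z_m=f_m^{-1}(0)$ is an odd number of free orbits, so it lies over finitely many points of $\cT_m$. Choose an open ball $B_m\subset\cT_m$ containing these points. Trivializing $V_m$ over $B_m$ identifies $R_m=V_m|_{B_m}$ equivariantly with a representation. The derivative of $f_m$ makes $Z_m\subset R_m$ a framed submanifold.

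For $b_1=0$ the next lemma is Bauer's \cite[Proposition 4.4]{B}; see also \cite{Q} for homology tori.

\begin{lem}\label{hopf}
The framed manifold $Z_m$ represents $\eta\in\pi_1^s$.
\end{lem}

\begin{proof}
Let $C=G\cdot v$ be an orbit in $Z_m$, and trivialize $TC$ by the vector field generating the action. The derivative of $f_m$ and an invariant metric give isomorphisms $A(z):\R\oplus W_m\to R_m$ at the points $zv\in C$. By equivariance,
\[
A(z)=\rho_{R_m}(z)\,A(1)\,\bigl(1\oplus\rho_{W_m}(z)\bigr)^{-1},
\]
where $\rho$ denotes the action. Scalar multiplication on $\C^a$ represents $a$ in $\pi_1(SO)=\Z_2$. The loop $A(1)^{-1}A(z)$ therefore represents $\rank_\C\Ind D$, which is even by Lemma \ref{index}. So $C$ has the Lie group framing and represents $\eta$. There is an odd number of orbits, and $2\eta=0$.
\end{proof}

Put $f=f_1\wedge f_2\wedge f_3:V^+\to W^+$. From now on $V,W,\cT,B,R,Z$ denote the products of the corresponding spaces for $m=1,2,3$, and $N=\dim W$. Thus $\dim V=N+3$. Parts (2) and (3) of Lemma \ref{index} hold for $V_\C$ by additivity. By Lemma \ref{hopf},
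\begin{equation}\label{cube}
Z=f^{-1}(0)\subset R\quad\text{represents}\quad\eta^3\neq0 .
\end{equation}

Choose a complex linear function $\ell$ on the complex part of $R_1$ which is non-zero on each of the finitely many orbits in $Z_1$, and regard it as a function on $R$. The open set $U=\{\ell\neq0\}\subset R$ contains $Z$. Each orbit in $U$ meets the half-space $\{\ell\in\R_{>0}\}$ exactly once, so
\begin{equation}\label{tube}
U\cong G\times\R^{N+2}.
\end{equation}

\subsection{The Pontryagin number of a null-homotopy}

Suppose that $F:V^+\times[0,1]\to W^+$ is a pointed $G$-homotopy with $F_t=f$ for $t$ near $0$ and $F_1=\infty$. Forget the action, and perturb $F$ on a compact subset of $V\times(0,1)$ so that it becomes transverse to $0$. The zero locus is then a compact oriented 4-manifold $Y$ with $\partial Y=Z$. The projection $\pi:(Y,\partial Y)\to(\cT,B)$ gives a class
\[
\pi_*[Y]\in H_4(\cT,B)=H_4(\cT).
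\]

\begin{lem}\label{key}
$\langle p_1(V_\C),\pi_*[Y]\rangle=0$.
\end{lem}

If $F$ has no fixed zeros, one can take $Y$ to be invariant. Then $\pi$ factors through the 3-manifold $Y/G$, and the lemma is immediate. The following proof works in all cases.

\begin{proof}
We use rational Borel cohomology with compact supports, that is, $H^j_{G,c}(A)=H^j_c(A\times_GS^{2k+1})$ for $k\gg j$. Write $H_G^*(\mathrm{pt})=\Q[u]$.

The set $F^{-1}(0)$ is a compact subset of the manifold with boundary
\[
P=(U\times\{0\})\cup(V\times(0,1)).
\]
Hence the equivariant Thom class $\theta$ of $0\in W$ pulls back to a class $F^*\theta\in H^N_{G,c}(P)$. In the exact sequence
\[
H^N_{G,c}(V\times(0,1))\longrightarrow H^N_{G,c}(P)\longrightarrow H^N_{G,c}(U),
\]
the last group is $H^N_c(\R^{N+2})=0$ by (\ref{tube}). So $F^*\theta$ is the image of a class $\delta(u)\,\theta_V$, where $\theta_V$ is the equivariant Thom class of $V\times(0,1)\to\cT$ and
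\[
\delta(u)\in H^*_G(\cT)=H^*(\cT)[u].
\]
Forgetting the action sets $u=0$, and turns $F^*\theta$ into the Poincar\'e--Lefschetz dual of $[Y]\in H_4(P,\partial P)$. Thus $\pm\delta(0)$ is Poincar\'e dual to $\pi_*[Y]$, and it suffices to prove that $p_1(V_\C)\,\delta(0)=0$.

Restrict to the fixed set $P^G=V_\R\times(0,1)$, which $F$ maps into $W_\R^+$. Let $x_1,\dots,x_r$ be the Chern roots of $V_\C$, and let $w=\dim_\C W_\C$. On the fixed sets, $\theta_V$ and $\theta$ become ordinary Thom classes multiplied by the Euler classes $e(u)=\prod_i(u+x_i)$ and $u^w$ respectively. Therefore
\begin{equation}\label{degree}
e(u)\,\delta(u)=u^w\delta_0
\end{equation}
for some $\delta_0\in H^*(\cT)$ which does not involve $u$.

In $H^*(\cT)[u,u^{-1}]$ the class $e(u)$ is invertible. Since $\sum_ix_i^k=k!\ch_k(V_\C)$ vanishes for $k\ge3$, its logarithmic derivative is
\[
\frac{e'(u)}{e(u)}=\sum_i\frac1{u+x_i}=\frac ru-\frac{c_1}{u^2}+\frac{p_1}{u^3},
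\]
where $c_1=\sum x_i$ and $p_1=\sum x_i^2=p_1(V_\C)$. By (\ref{degree}), the derivative of $u^{-w}e(u)\delta(u)$ is zero. This says that
\[
u^3\delta'(u)+\bigl((r-w)u^2-c_1u+p_1\bigr)\,\delta(u)=0 .
\]
As $\delta$ is a polynomial, we may put $u=0$. We obtain $p_1\delta(0)=0$.
\end{proof}

\subsection{Non-vanishing theorem}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{glue}, if the invariant of $X_1\#X_2$ vanished, so would that of $X_1\#X_2\#X_1$. It is therefore enough to treat $n=3$, where the invariant is the class of $f$. Suppose that this class is zero. After suspending $f_1$, we have a homotopy $F$ and a 4-manifold $Y$ as above.

The normal bundle of $Y$ in $V\times[0,1]$ is trivialized by $W$, and both $T\cT$ and $V_\R$ are trivial. So $TY$ is stably isomorphic to $\pi^*V_\C$, and the framing of $\partial Y=Z$ is pulled back from a trivialization over $B$. By Lemma \ref{index}, $V_\C$ has a spin structure, and over the contractible set $B$ this agrees with the one given by the trivialization. Hence $Y$ has a spin structure extending that of its framed boundary. Its relative Pontryagin number is $\langle p_1(V_\C),\pi_*[Y]\rangle$, which is zero by Lemma \ref{key}.

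Taking the connected sum of the components of $Y$ preserves these two properties, so we may assume that $Y$ is connected. Since $BSpin$ is 3-connected, the only obstruction to extending the stable framing from $\partial Y$ to $Y$ lies in $H^4(Y,\partial Y;\pi_3(SO))=\Z$. Up to sign it is half the relative Pontryagin number \cite{MK}, so it vanishes. Thus $Z$ is a framed boundary, contradicting (\ref{cube}).
\end{proof}

\section{Concluding remarks}\label{final}

The torus $T^4$, with its canonical spin$^c$ structure, satisfies the hypotheses of Theorem \ref{A}. It shows both that equivariance is needed in Lemma \ref{key} and that the theorem does not extend to $n=4$. The mechanism in part (1) below was observed by Qiu \cite{Q} for a families invariant of a sum of two homology tori.

\begin{prop}\label{four}
Let $X_1,X_2,X_3$ be as in Theorem \ref{A}, let $X_4=T^4$, and use the canonical spin$^c$ structures.
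\begin{enumerate}
\item The invariant of $X_2\#X_3\#X_4$ becomes zero when the action is forgotten.
\item The equivariant invariant of $X_1\#X_2\#X_3\#X_4$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
A map whose zeros lie in an invariant open set $O$ factors, up to $G$-homotopy, through the collapse onto $O^+$. By Lemma \ref{hopf}, the non-equivariant stable class of $f_m$ is therefore $\eta\circ q_m$, where $q_m:V_m^+\to R_m^+$ is the collapse.

For $T^4$, the class $\ch(\Ind D)=\int_{T^4}\Omega^4/24$ generates $H^4(\cT_4;\Z)$. Hence $V_4$ is stably the pull-back, under the degree one collapse $\cT_4\to S^4$, of a generator $\xi$ of $\pi_4(BSO)$. The Thom space of $\xi$ is the mapping cone of the generator $\nu=\pm J(\xi)$ of $\pi_3^s$ \cite[\S10]{Ad}, and $q_4$ factors through the collapse of this cone onto its top cell. Consecutive maps in a cofibre sequence compose to zero, so $\nu\circ q_4=0$. Since $\eta^3$ is a multiple of $\nu$,
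\[
f_2\wedge f_3\wedge f_4=\pm\, q_2\wedge q_3\wedge(\eta^3\circ q_4)=0
\]
non-equivariantly. This proves (1).

The map $f_1$ factors equivariantly through the one point compactification of $\{\ell\ne0\}\subset R_1$, which has the form $G_+\wedge S^k$. The $G$-homotopy class of a map out of $G_+\wedge A$ is determined by the ordinary homotopy class of its restriction to $A$. So (2) follows from (1) and Theorem \ref{glue}.
\end{proof}

Any other spin$^c$ structure on $T^4$ has $c_1\neq0$, and there is a flat metric for which $c_1$ is not anti-self-dual. For this metric the Weitzenb\"ock formula shows that the monopole equations have no solution, so the invariant vanishes \cite[Proposition 6]{IL}. Together with Theorem \ref{glue} and Proposition \ref{four}, this shows that $\#^4T^4$ has trivial invariant for every spin$^c$ structure. Consequently the conjecture on fourfold sums in \cite[\S5]{IS} is false, and so is the four-summand case of Xu's conjecture as stated in \cite[\S1.1]{IS}.

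\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, On the groups $J(X)$ IV, Topology 5 (1966), 21--71.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, The index of elliptic operators IV, Ann. of Math. 93 (1971), 119--138.

\bibitem{Bar} D. Baraglia, The mod 2 Seiberg--Witten invariants of spin structures and spin families, arXiv:2303.06883.

\bibitem{BK} D. Baraglia and H. Konno, On the Bauer--Furuta and Seiberg--Witten invariants of families of 4-manifolds, J. Topol. 15 (2022), 505--586; arXiv:1903.01649.

\bibitem{B} S. Bauer, A stable cohomotopy refinement of Seiberg--Witten invariants: II, Invent. Math. 155 (2004), 21--40.

\bibitem{BF} S. Bauer and M. Furuta, A stable cohomotopy refinement of Seiberg--Witten invariants: I, Invent. Math. 155 (2004), 1--19.

\bibitem{tD} T. tom Dieck, Transformation Groups, de Gruyter, Berlin, 1987.

\bibitem{F} M. Furuta, Monopole equation and the $11/8$-conjecture, Math. Res. Lett. 8 (2001), 279--291.

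\bibitem{IL} M. Ishida and C. LeBrun, Curvature, connected sums, and Seiberg--Witten theory, Comm. Anal. Geom. 11 (2003), 809--836.

\bibitem{IS} M. Ishida and H. Sasahira, Stable cohomotopy Seiberg--Witten invariants of connected sums of four-manifolds with positive first Betti number, arXiv:0804.3452. Part I appeared in Internat. J. Math. 26 (2015). Our references and comments concern the arXiv version.

\bibitem{LL} T.-J. Li and A. Liu, General wall crossing formula, Math. Res. Lett. 2 (1995), 797--810.

\bibitem{MK} J. Milnor and M. Kervaire, Bernoulli numbers, homotopy groups, and a theorem of Rohlin, Proc. Internat. Congress Math. 1958, 454--458.

\bibitem{Q} H. Qiu, The Dehn twist on a connected sum of two homology tori, arXiv:2410.02461.

\bibitem{S} H. Sasahira, Spin structures on the Seiberg--Witten moduli spaces, arXiv:math/0404275.

\bibitem{T} H. Toda, Composition Methods in Homotopy Groups of Spheres, Ann. of Math. Studies 49, Princeton, 1962.

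\bibitem{Xu} M. Xu, The Bauer--Furuta invariant and a cohomotopy refined Ruberman invariant, Ph.D. thesis, SUNY at Stony Brook, 2004.

\end{thebibliography}

\end{document}
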